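\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Om}{\hat{\bm\Omega}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Minimal Data Folding for Gravitational Wave Radiometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for an anisotropic stochastic gravitational wave background use cross-correlation data folded to one sidereal day. For the LIGO baseline this still leaves about $5\times10^7$ time-frequency cells, and the method assumes a weak signal. Here we fold the data in frequency as well as in sidereal time. One folded set serves every sky basis, polarisation and smooth spectrum, with error bounds that hold for arbitrary timestamps, gaps and non-stationary noise. For LIGO over $20$--$1726$~Hz, at a guaranteed kernel accuracy of $10^{-6}$, the set has $1.4\times10^5$ real numbers, about a thousand times fewer than the sidereal fold. We also determine how far folding can go. To leading order at high frequency, the cross-spectra can be reduced to $\pi^2(f_{\max}^2-f_{\min}^2)\tau_0\tau_\perp$ complex numbers, where $\tau_0$ is the light travel time along the baseline and $\tau_\perp$ is its equatorial projection. We prove that no sufficiently accurate linear fold is smaller, and give a corresponding bound in bits for all compression schemes. Finally, we remove the weak signal assumption. The full Gaussian likelihood of a background of any bounded strength can be recovered to a prescribed accuracy from folded data whose size grows only as a power of the logarithm of the observation time.
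\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Gravitational waves (GWs) from sources that are too faint or too numerous to be resolved add up to a stochastic background (SGWB). Nearby populations can make this background anisotropic, so a map of it would help to identify its origin. With ground based detectors such maps are made by the GW radiometer, which cross-correlates pairs of detectors and uses the rotation of the earth for aperture synthesis~\cite{AllenOttewill,Ballmer,Mitra08,Thrane09}. The LIGO-Virgo-KAGRA (LVK) collaboration performs these searches routinely~\cite{O3,O4}.

Ain, Dalvi and Mitra~\cite{Ain15} used the periodicity of the radiometer kernel to stack the weighted cross-spectra of a whole run onto one sidereal day. This made the analysis of LIGO's fifth science run about $300$ times cheaper and reduced the data to $1.3$~GB. Folded data have since been used for all-sky narrowband searches~\cite{Thrane15} and polarised maps~\cite{Boybeyi}, and they are the input of the {\tt PyStoch} pipeline~\cite{Ain18,Suresh21} adopted by the LVK~\cite{O3}. These advances improved the processing of folded data, but the data kept their form. A broadband search still handles about $5\times10^4$ frequency bins in each of about $10^3$ sidereal segments~\cite{Agarwal}. Every segment has to be assigned to a point of the sidereal grid. The method also rests on the small signal limit, outside which segments with different noise levels cannot simply be averaged~\cite{Matas}.

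We obtain three results. The first is an explicit fold for broadband searches that is about a thousand times smaller than the one in use, needs no rounding of timestamps and has a proved error bound. The second is the asymptotically minimal size of a fold of the cross-spectra, with matching upper and lower bounds. The third is a fold of the full likelihood, valid beyond the small signal limit.

Several of the ingredients are known. Sidereal harmonics were used by Allen and Ottewill~\cite{AllenOttewill} and underlie the $m$-mode formalism of radio astronomy~\cite{Shaw}. Moving data to a grid with the transpose of an interpolation formula is the idea behind non-uniform Fourier transforms~\cite{Dutt} and reduced order quadratures~\cite{Canizares}. A recent search for intermittent backgrounds compresses each segment into functions of the time delay~\cite{BMR}. Counting modes by phase space volume goes back to Landau~\cite{Landau}, and related area laws are known for antennas~\cite{Pizzo,Gustafsson}. Polynomial approximate sufficient statistics were developed for regression models in Ref.~\cite{Huggins}. To our knowledge, the folds constructed here and the lower bound for the radiometer are new.

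Section~\ref{review} fixes the notation for the radiometer. Section~\ref{folding} derives the three results. Section~\ref{results} works out the numbers for the LIGO baseline, and section~\ref{concl} discusses the benefits and the limitations of the method.

\section{GW Radiometer}
\label{review}

We use the signal model of Refs.~\cite{Mitra08,Thrane09,Ain15}, with a rigidly rotating earth and long wavelength antenna patterns. Baselines contribute additively, so we consider one of them. Let $\phi$ be the sidereal angle and $\Delta\mathbf{x}(\phi)$ the separation of the detectors, which makes an angle $\theta$ with the rotation axis. We write $\tau_0=|\Delta\mathbf{x}|/c$ and $\tau_\perp=\tau_0\sin\theta$.

A point source of unit amplitude with spectrum $H(f)$ in the direction $\Om$ produces the expected cross-spectral density (CSD)
\begin{equation}
K(f,\phi)=H(f)\,F(\phi,\Om)\,e^{2\pi i f\,\Om\cdot\Delta\mathbf{x}(\phi)/c}.
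\label{eq:kernel}
\end{equation}
Here $F=F_1^+F_2^++F_1^\times F_2^\times$ combines the antenna patterns. Each pattern is a contraction of a rotating rank two tensor with a fixed one. Hence $F$ is a trigonometric polynomial in $\phi$ of degree at most four, and $|F|\le1$. These two properties also hold for polarised sources, with the polarisation matrix normalised to unit norm. Kernels in other bases, such as spherical harmonics, are integrals of Eq.~(\ref{eq:kernel}) over $\Om$, and our error bounds can be integrated with them.

Let $C_{ft}$ be the measured CSD in frequency bin $f$ and segment $t$. Let $\sigma^2_{ft}$ be its variance and $\phi_t$ the exact sidereal angle of the segment. We call a pair $(f,t)$ a cell, and define
\begin{equation}
x_{ft}:=\sigma_{ft}^{-2}C_{ft},\qquad v_{ft}:=\sigma_{ft}^{-2},
\end{equation}
both being zero for missing or masked cells. In the small signal limit the likelihood is determined by the dirty map and the Fisher matrix,
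\begin{align}
X&=2\,\mathrm{Re}\sum_{ft}K^*(f,\phi_t)\,x_{ft},\label{eq:X}\\
\Gamma&=2\,\mathrm{Re}\sum_{ft}K^*(f,\phi_t)\,K'(f,\phi_t)\,v_{ft}.\label{eq:Gamma}
\end{align}
The sums run over $0<f_{\min}\le f\le f_{\max}$. The prime marks a second source, which may have a different direction and spectrum.

We call a positive spectrum {\em $B$-smooth} if it extends analytically to $\mathrm{Re}\,f>0$ and
\begin{equation}
|H(fe^{\zeta})|\le H(f)\,e^{B|\zeta|}\quad (f>0,\ |\mathrm{Im}\,\zeta|<\pi/2).
\label{eq:smooth}
\end{equation}
Examples are the power laws $f^\beta$ with $|\beta|\le B$, the broken power laws $f^\beta(1+f/f_0)^{\beta'}$ with $|\beta|+|\beta'|\le B$, and all positive sums of these. The LVK searches use $\beta=-3,-7/3$ and $0$~\cite{O3}, so $B=3$ covers them. The spectrum is allowed to vary over the sky.

\section{Folding Data in Frequency and Sidereal Time}
\label{folding}

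\subsection{General Formalism}
\label{general}

The data enter Eqs.~(\ref{eq:X}) and (\ref{eq:Gamma}) only through sums against kernels and their products. These are band limited in both variables, since the delay never exceeds $\tau_0$ and changes by at most $\tau_\perp$ per radian of rotation. To treat them together, let $\cK_j$ be the set of functions
\begin{equation}
G(f,\phi)=E(f)\,\Phi(\phi)\,e^{2\pi i f\tau(\phi)}
\end{equation}
with the following properties. The envelope $E$ is $jB$-smooth. The factor $\Phi$ is a trigonometric polynomial of degree at most $4j$ with $|\Phi|\le1$. The delay is $\tau(\phi)=\tau_1+\tau_2\cos(\phi-\alpha)$, with $|\tau_2|\le j\tau_\perp$ and $|\tau(\phi)|\le j\tau_0$.

Every kernel lies in $\cK_1$. Each set is closed under complex conjugation and shifts of $\phi$, and a product of members of $\cK_i$ and $\cK_j$ lies in $\cK_{i+j}$. In particular $K^*K'\in\cK_2$.

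We cover the band by octaves $[f_+/2,f_+]$, and in each octave take the nodes
\begin{equation}
f_l=\frac{f_+}{4}\Big(3+\cos\frac{\pi l}{n}\Big),\qquad \phi_m=\frac{2\pi m}{2M+1},
\end{equation}
with $0\le l\le n$ and $|m|\le M$. Let $\cL_l(f)$ be the Lagrange polynomials of the frequency nodes, and let $\cD(\phi)=(2M+1)^{-1}\sum_{|k|\le M}e^{ik\phi}$. For any time-frequency map $y_{ft}$ we define the {\em folded data}
\begin{equation}
\hat y_{lm}:=\sum_{t}\cD(\phi_t-\phi_m)\sum_{f\in\,\mathrm{octave}}\cL_l(f)\,y_{ft}.
\label{eq:fold}
\end{equation}
Exchanging the order of summation gives the identity
\begin{equation}
\sum_{lm}G(f_l,\phi_m)\,\hat y_{lm}=\sum_{ft}(I_\phi I_fG)(f,\phi_t)\,y_{ft},
\label{eq:identity}
\end{equation}
where $I_f$ and $I_\phi$ denote polynomial and trigonometric interpolation at the nodes. The only error is therefore the interpolation error of $G$, however irregular the data are. We split it as
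\begin{equation}
G-I_\phi I_fG=(G-I_\phi G)+I_\phi(G-I_fG).
\label{eq:split}
\end{equation}

For the first term, continue $G\in\cK_j$ to the strip $|\mathrm{Im}\,\phi|\le\ln2$. There $|\Phi|\le2^{4j}$ by the maximum principle, and $|\mathrm{Im}\,\tau|\le j\tau_\perp\sinh(\ln2)=3j\tau_\perp/4$. Thus
\begin{equation}
|G|\le G_1:=E(f)\,2^{4j}\,e^{3\pi jf_+\tau_\perp/2},
\end{equation}
and the $k$th Fourier coefficient of $G$ is at most $G_12^{-|k|}$ in modulus. Interpolation reproduces the harmonics with $|k|\le M$ and replaces each of the others by its alias. Hence $|G-I_\phi G|\le4G_12^{-M}$.

For the second term we use Theorem 8.2 of Ref.~\cite{Trefethen}. If a function is analytic and bounded by $G_2$ inside the ellipse with foci $\pm1$ and semi-axes $(\varrho\pm\varrho^{-1})/2$, its Chebyshev interpolant of degree $n$ has error at most $4G_2\varrho^{-n}/(\varrho-1)$ on $[-1,1]$. We take $\varrho=3$. Scaled to the octave, the ellipse has centre $f_c=3f_+/4$ and semi-axes $5f_+/12$ and $f_+/3$. For $z$ in the ellipse and $f$ in the octave, $|z/f_c-1|\le5/9$ and $|f/f_c-1|\le1/3$, so
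\begin{equation}
|\ln(z/f)|\le\ln\frac94+\ln\frac32=\ln\frac{27}{8}.
\end{equation}
By Eq.~(\ref{eq:smooth}) we can then take
\begin{equation}
G_2=E(f)\,(27/8)^{jB}\,e^{2\pi jf_+\tau_0/3},
\end{equation}
and $|G-I_fG|\le2G_23^{-n}$ at that $f$, for every real $\phi$. Since $\sum_m\cD(\phi-\phi_m)^2=1$, applying $I_\phi$ increases this bound by at most a factor $\sqrt{2M+1}$.

Given a tolerance $0<\epsilon<1$, we make each term of Eq.~(\ref{eq:split}) at most $\epsilon E(f)/2$ by choosing
\begin{align}
M&=\Big\lceil 4j+\log_2\frac8\epsilon+\frac{3\pi jf_+\tau_\perp}{2\ln2}\Big\rceil,\label{eq:M}\\
n&=\Big\lceil\frac{1}{\ln3}\Big(\frac{2\pi}{3}jf_+\tau_0+jB\ln\frac{27}{8}\nonumber\\
&\hspace{2.2cm}+\ln\frac{4\sqrt{2M+1}}{\epsilon}\Big)\Big\rceil.\label{eq:n}
\end{align}
We call this the grid of order $j$. On it, {\em every $G\in\cK_j$ satisfies}
\begin{equation}
|G-I_\phi I_fG|\le\epsilon\,E(f)
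\label{eq:uniform}
\end{equation}
{\em at every frequency in the octave and every sidereal angle.}

We now fold $x_{ft}$ on the grid of order one and $v_{ft}$ on the grid of order two. The dirty map and the Fisher matrix become
\begin{align}
\widetilde X&=2\,\mathrm{Re}\sum K^*(f_l,\phi_m)\,\hat x_{lm},\label{eq:fX}\\
\widetilde\Gamma&=2\,\mathrm{Re}\sum K^*(f_l,\phi_m)\,K'(f_l,\phi_m)\,\hat v_{lm},\label{eq:fGamma}
\end{align}
where the sums run over the nodes of all octaves. These are the usual radiometer formulae, evaluated at a few frequencies and times.

To state their errors, let $\Gamma_0=2\sum_{ft}H^2v_{ft}$ be the variance that $X$ would have if $F$ were equal to one, and define $\Gamma_0'$ likewise. The noise in $x_{ft}$ is circular, is uncorrelated between cells and has variance $v_{ft}$. Eqs.~(\ref{eq:identity}) and (\ref{eq:uniform}), with the Cauchy--Schwarz inequality in the last line, give
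\begin{equation}
\begin{split}
|\widetilde X-X|&\le2\epsilon\sum_{ft}H(f)\,|x_{ft}|,\\
\mathrm{Var}(\widetilde X-X)&\le\epsilon^2\,\Gamma_0,\\
|\widetilde\Gamma-\Gamma|&\le\epsilon\sqrt{\Gamma_0\Gamma_0'}.
\end{split}
\label{eq:errors}
\end{equation}
These bounds hold for all directions, polarisations and $B$-smooth spectra, with the same folded data. They do not depend on the number of segments or on how the noise varies with time and frequency.

\subsection{Overlapping Windows}
\label{windows}

Overlapping windows make the noise covariance $\mathbf N$ at each frequency tridiagonal in $t$. Ref.~\cite{Ain15} inverts it to first order in the overlap. For the dirty map we may instead obtain $x=\mathbf N^{-1}C$ exactly, by a tridiagonal solve whose cost is linear in the number of segments. Eq.~(\ref{eq:X}) keeps its form, and $x$ is folded as before.

For the Fisher matrix, let $v^{(k)}_{ft}=[\mathbf N^{-1}]_{t,t+k}$. These elements vanish across gaps. Within a contiguous stretch $\phi_{t+k}=\phi_t+k\Delta\phi$ for a fixed $\Delta\phi$. Hence
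\begin{equation}
\Gamma=2\,\mathrm{Re}\sum_k\sum_{ft}K^*(f,\phi_t)\,K'(f,\phi_t+k\Delta\phi)\,v^{(k)}_{ft}.
\end{equation}
The product of kernels lies in $\cK_2$ for every $k$, so each diagonal can be folded on the grid of order two. Keeping $k=0,\pm1$ to first order gives the three real maps of Ref.~\cite{Ain15}, and further diagonals can be kept if needed.

For any vector $e$ we have $e^\dagger\mathbf N^{-1}e\le\sum_t|e_t|^2\sum_k|v_t^{(k)}|$. The folding errors therefore obey Eq.~(\ref{eq:errors}) with $v$ replaced by $\sum_k|v^{(k)}|$. The single effective weight map that is often used in practice~\cite{Ain15} is folded just like $v$.

\subsection{The Smallest Possible Fold}
\label{smallest}

At fixed accuracy the grids above have $O(R^2)$ nodes, where $R=2\pi f_{\max}\tau_0$. We now find the best coefficient. We let $R\to\infty$ while $\kappa=f_{\min}/f_{\max}<1$, the bound $B$, the angle $0<\theta<\pi/2$ and the antenna patterns stay fixed.

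The vector $\bu=2\pi f\Delta\mathbf x(\phi)/c$ sweeps out the part $\Sigma$ of a cone on which $\kappa R\le r\le R$, where $r=|\bu|$. The kernel is the modulated plane wave $HFe^{i\Om\cdot\bu}$ restricted to $\Sigma$. The area of this surface is $|\Sigma|=\pi(1-\kappa^2)R^2\sin\theta$, and we define
\begin{equation}
N_*:=\frac{|\Sigma|}{4\pi}=\pi^2\,(f_{\max}^2-f_{\min}^2)\,\tau_0\tau_\perp.
\label{eq:Nstar}
\end{equation}

For the lower bound we consider unpolarised sources, with $F$ not identically zero, and densely sampled Gaussian noise. That is, sums over cells become integrals over $\Sigma$, and $x$ is circular white noise whose variance density $v$ lies between two positive constants. The decoder may know $v$. Let $X_\beta$ be the dirty map for $H_\beta=(f/f_{\max})^\beta$, and fix an interval of exponents of positive length inside $[-B,B]$. We say that a scheme has accuracy $\epsilon$ if the maps it recovers satisfy
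\begin{equation}
\int d\Om\,\langle(\widetilde X_\beta-X_\beta)^2\rangle\le\epsilon^2\int d\Om\,\langle X_\beta^2\rangle
\label{eq:accuracy}
\end{equation}
for every $\beta$ in that interval. The sky average of $F^2$ does not depend on $\phi$, so Eq.~(\ref{eq:errors}) implies Eq.~(\ref{eq:accuracy}) after a constant rescaling of $\epsilon$. We prove the following.

(a) {\em For any $\epsilon,\delta>0$ and all sufficiently large $R$, there is a linear fold obeying Eq.~(\ref{eq:errors}) that stores at most $(1+\delta)N_*$ complex numbers for $x$ and $4(1+\delta)N_*$ real numbers for $v$.}

(b) {\em For any $\delta>0$ there is an $\epsilon_0>0$ with the following property for all sufficiently large $R$. A linear fold of $x$ with accuracy $\epsilon<\epsilon_0$ must store at least $2(1-\delta)N_*$ real numbers, however it is decoded. Any scheme with that accuracy, linear or not, must store at least $2(1-\delta)N_*\log_2(1/\epsilon)$ bits.}

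Both proofs use the same tiling. Fix a length $L$, cut $\Sigma$ into rings of width $L$, and cut each ring into tiles. A tile with centre $\bu_c$ is a square of side $L$ in the coordinates $\by=(r-r_c,\ r_c(\phi-\phi_c)\sin\theta)$. There are $|\Sigma|/L^2+O(R)$ tiles, of which $O(R)$ are incomplete. With $\be_1,\be_2$ the radial and azimuthal unit vectors at the centre,
\begin{equation}
\bu=\bu_c+y_1\be_1+y_2\be_2+O(1/R).
\label{eq:flat}
\end{equation}
The constants in these estimates may depend on $L$. Across a tile, $F$ and $\ln H$ change by $O(1/R)$. Therefore
\begin{equation}
K(f,\phi)=K(f_c,\phi_c)\,e^{i\bm\xi\cdot\by}+O(H/R)
\label{eq:local}
\end{equation}
uniformly over the sources, where $\bm\xi=(\Om\cdot\be_1,\Om\cdot\be_2)$ lies in the unit disc.

\subsubsection{Upper bound}

Choose a smooth function $g$ that equals one on the centred unit square and is supported inside the centred square of side $1+\delta$. Expand $g(\by/L)e^{i\bm\xi\cdot\by}$ in a Fourier series of period $(1+\delta)L$. The coefficient of $e^{i\mathbf k\cdot\by}$ is $(1+\delta)^{-2}\hat g(L\mathbf k-L\bm\xi)$, where $\hat g$ is the Fourier transform of $g$.

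The points $L\mathbf k$ form a lattice that does not depend on $L$, and $\hat g$ decays faster than any power. For large $L$ the terms with $|\mathbf k|>1+\delta$ therefore sum to less than $\epsilon/2$, uniformly in $|\bm\xi|\le1$. The number of remaining terms is asymptotic to $(1+\delta)^4L^2/4\pi$ as $L\to\infty$. For each of them we store
\begin{equation}
\sum_{(f,t)\in\,\mathrm{tile}}e^{-i\mathbf k\cdot\by}\,x_{ft}.
\end{equation}
By Eq.~(\ref{eq:local}), the truncated series approximates every kernel to within $\epsilon H(f)$ once $R$ is large. This is the property from which Eq.~(\ref{eq:errors}) was derived. The total count is as close as we wish to $(1+\delta)^4N_*$.

For $K^*K'$ the local wave vector $\bm\xi'-\bm\xi$ lies in the disc of radius two, so four times as many terms are kept. Since $v$ is real, the sums for $\pm\mathbf k$ are complex conjugates, and each term costs one real number. Redefining $\delta$ proves (a).

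\subsubsection{Lower bound}

It is convenient to include negative frequencies. Let $\Sigma^\pm=\Sigma\cup(-\Sigma)$, which is a disjoint union because $\theta<\pi/2$. We give $-\bu$ the same labels $(f,\phi)$ and the same frame as $\bu$, and reverse the sign of $\by$ on the mirrored tiles, so that Eq.~(\ref{eq:flat}) still holds. On each tile we use the measure $d^2y$. It differs from the area element by a factor $1+O(1/R)$, which we absorb into $v$.

For a finite set of exponents $\beta$, define the operator
\begin{equation}
(\cA P)(\bu)=\sum_\beta H_\beta(f)\int d\Om\,F(\phi,\Om)\,e^{i\Om\cdot\bu}P_\beta(\Om)
\end{equation}
from square integrable sky maps to $L^2(\Sigma^\pm)$. The joint covariance of the real maps $X_\beta$ is $\cA^\dagger v\cA$. We shall choose the exponents so that nearly $2N_*$ singular values of $\cA$ stay bounded away from zero. To do so we construct sky maps whose images are concentrated near a chosen point of $\Sigma^\pm$.

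At a point $\bu_0$ with labels $(f_0,\phi_0)$, complete $\be_1,\be_2$ by the normal $\be_3$, and parametrise the hemisphere $\Om\cdot\be_3>0$ by $\bm\xi$. The frame rotates with the earth, so $F(\phi_0,\Om)$ is the same function of $\bm\xi$ for every $\bu_0$. It is a non-zero polynomial on the sphere, so its zeros have measure zero. We can therefore choose a smooth $\chi(\bm\xi)$ with $0\le\chi\le1$, compactly supported in the open unit disc away from those zeros, such that $\int\chi^2d^2\xi\ge(1-\delta)\pi$. Define a smooth density $\nu_{\bu_0}$ on that hemisphere, and its image $\psi$, by
\begin{align}
\nu_{\bu_0}(\Om)\,d\Om&=\frac{\chi(\bm\xi)\,d^2\xi}{(2\pi)^2F(\phi_0,\Om)},\\
\psi(\bu,\bu_0)&=\int d\Om\,F(\phi,\Om)\,\nu_{\bu_0}(\Om)\,e^{i\Om\cdot(\bu-\bu_0)}.
\end{align}
Let $\check\chi(\by)=(2\pi)^{-2}\int\chi\,e^{i\bm\xi\cdot\by}d^2\xi$ and $d=|\bu-\bu_0|$. There are constants $a,C>0$, depending only on $\chi$ and the fixed geometry, for which
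\begin{align}
\psi&=\check\chi(\by-\by_0)+O(1/R)&&\text{within a tile},\label{eq:p1}\\
|\psi|&\le C(1+d)^{-3}&&\text{if } d\le aR,\label{eq:p2}\\
|\psi|&\le C/d&&\text{always}.\label{eq:p3}
\end{align}
The first estimate follows from Eq.~(\ref{eq:flat}). For the other two, note that the amplitude in $\psi$ has uniformly bounded derivatives, and that the phase is stationary only at $\Om=\pm(\bu-\bu_0)/d$. These two points are non-degenerate, and the stationary phase bound in two dimensions gives Eq.~(\ref{eq:p3})~\cite{Stein}. If $d\le aR$, the chord $\bu-\bu_0$ makes an angle $O(a)$ with the tangent plane, because $\Sigma^\pm/R$ is a fixed smooth compact surface. The support of $\nu_{\bu_0}$ is bounded away from that plane. For small $a$ it thus stays away from the stationary points, and three integrations by parts give Eq.~(\ref{eq:p2}).

The slow decay in Eq.~(\ref{eq:p3}) arises because a beam through $\bu_0$ can cross the cone a second time. We suppress this crossing by using several spectra. Finite linear combinations of the $H_\beta$ are dense in the continuous functions of $f/f_{\max}\in[\kappa,1]$. Indeed, a measure orthogonal to all of them has an entire Mellin transform that vanishes on an interval, and so it is zero.

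Divide $[\kappa,1]$ into equal intervals of small length $\eta$. For the $i$th interval choose $h_i=\sum_\beta c_{i\beta}H_\beta$ with $|h_i|\le2$ everywhere, $|h_i-1|\le\eta$ on the interval, and $|h_i|\le\eta$ outside the concentric interval of length $3\eta$. This fixes a finite set of exponents, independent of $R$. Let $\cT$ be the operator on $L^2(\Sigma^\pm)$ with kernel
\begin{equation}
\cT(\bu,\bu_0)=h_{i_0}(f)\,\psi(\bu,\bu_0),
\end{equation}
where $i_0$ labels the interval containing $f_0/f_{\max}$.

By construction $\cT=\cA\cB$, where $\cB$ has the kernel $c_{i_0\beta}\,\nu_{\bu_0}(\Om)\,e^{-i\Om\cdot\bu_0}$. The norm of $\cB$ is bounded independently of $R$. To see this, cut $\Sigma^\pm$ into a fixed number of pieces of diameter at most $aR$. On each piece the kernel of $\cB^\dagger\cB$ is $O((1+d)^{-3})$, by the argument used for Eq.~(\ref{eq:p2}). This is integrable over a surface, so the Schur test bounds $\cB$ on each piece, and hence on their union.

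We compare $\cT$ with the operator $\cT_0$ whose kernel is $\check\chi(\by-\by_0)$ when both points lie in the same complete tile, and zero otherwise. For $\bu_0$ in a complete tile, the integral of $|\cT-\cT_0|^2$ over $\bu$ has three parts.
\begin{enumerate}
\item Points with $d>aR$ contribute $O(\eta)$. This follows from Eq.~(\ref{eq:p3}) and $\int h_{i_0}^2=O(\eta R^2)$.
\item Other points outside the tile contribute $O((1+d_0)^{-4})$ by Eq.~(\ref{eq:p2}), where $d_0$ is the distance from $\bu_0$ to the edge of its tile. The average over the tile is $O(1/L)$.
\item Points inside the tile contribute $O(\eta^2)+o(1)$ as $R\to\infty$, by Eq.~(\ref{eq:p1}).
\end{enumerate}
The constants in these $O$ terms do not depend on $\eta$ or $L$. The incomplete tiles have area $o(N_*)$, and the integral is bounded there too. Taking $\eta$ small, $L$ large and then $R$ large, we obtain the Hilbert--Schmidt bound
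\begin{equation}
\|\cT-\cT_0\|_{\rm HS}^2\le\delta N_*/8.
\label{eq:HS}
\end{equation}

On one tile, $\cT_0$ is the Fourier multiplier $\chi$ restricted to a square. Its eigenvalues $\lambda$ lie in $[0,1]$. Computing the traces of $\cT_0$ and $\cT_0^2$ gives, for large $L$,
\begin{equation}
\sum\lambda\le\frac{L^2}{4\pi},\qquad\sum\lambda^2\ge(1-2\delta)\frac{L^2}{4\pi}.
\end{equation}
Now $2\lambda^2-\lambda$ is at most one, and it is non-positive for $\lambda<1/2$. So at least $(1-4\delta)L^2/4\pi$ eigenvalues per tile are $\ge1/2$. Over all tiles there are at least $2(1-5\delta)N_*$ of them.

By Eq.~(\ref{eq:HS}), at most $2\delta N_*$ singular values of $\cT-\cT_0$ exceed $1/4$. Weyl's inequality then shows that $\cT$ has at least
\begin{equation}
J=\lceil2(1-6\delta)N_*\rceil
\end{equation}
singular values $\ge1/4$. Hence $\cA$ has $J$ singular values $\ge1/(4\|\cB\|)$.

It follows that the maps $X_\beta$ jointly contain $J$ independent real Gaussian components, each with variance at least some $\lambda_0>0$ that does not depend on $R$. Eq.~(\ref{eq:accuracy}) allows a total squared error of at most $\epsilon^2\,\mathrm{tr}(\cA^\dagger v\cA)\le C'\epsilon^2N_*$, where $C'$ is also independent of $R$.

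Suppose that a linear fold stores $J'$ real numbers. The best decoder is the conditional mean, which for Gaussian data lies in a fixed space of dimension at most $J'$. Its squared error is at least $\lambda_0(J-J')$, so
\begin{equation}
J'\ge J-C'\epsilon^2N_*/\lambda_0.
\end{equation}
For an arbitrary scheme we use the Gaussian rate-distortion bound~\cite{Cover}. Describing $J$ independent components of variance at least $\lambda_0$ with total mean squared error $\Delta$ takes at least $(J/2)\log_2(\lambda_0J/\Delta)$ bits. Here this is at least
\begin{equation}
J\log_2\frac1\epsilon+\frac J2\log_2\frac{\lambda_0J}{C'N_*}.
\end{equation}
For small $\epsilon$ the two bounds exceed $2(1-7\delta)N_*$ and $2(1-7\delta)N_*\log_2(1/\epsilon)$ respectively. Redefining $\delta$ proves (b).

\subsection{Folding Beyond the Small Signal Limit}
\label{strong}

Consider now $D$ detectors and non-overlapping segments. We take the vectors $\mathbf s_{ft}$ of Fourier amplitudes to be independent circular Gaussians with covariance $\mathbf W_{ft}^{-1}+\mathbf S(f,\phi_t)$. The matrix $\mathbf W=\mathrm{diag}(w_1,\dots,w_D)$ holds the inverse noise levels. These are taken as known, and may change arbitrarily from cell to cell.

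The signal covariance is a positive superposition of sources, $S_{ab}=\int d\mu\,K_{ab}$. Each $K_{ab}$, including $a=b$, lies in $\cK_1$ if $\tau_0$ and $\tau_\perp$ now denote the largest values in the network. Let $\bar H(f)=\int d\mu\,H(f)$. We allow every sky for which
\begin{equation}
\bar H(f)\sum_aw_a\le\rho
\label{eq:rho}
\end{equation}
in all cells. The number $\rho>0$ is fixed, but it need not be small.

With $\mathbf z=\mathbf W^{1/2}\mathbf s$ and $\mathbf A=\mathbf W^{1/2}\mathbf S\mathbf W^{1/2}$, the log-likelihood ratio is
\begin{equation}
\Lambda=\sum_{ft}\big[\mathbf z^\dagger\mathbf A(1+\mathbf A)^{-1}\mathbf z-\mathrm{tr}\ln(1+\mathbf A)\big].
\label{eq:Lambda}
\end{equation}
This cannot be folded exactly. Even for one detector and a constant signal variance $S$, it contains $\sum_t|s_t|^2/(w_t^{-1}+S)$. If the noise levels are distinct, the residues of this rational function of $S$ determine every $|s_t|^2$. An approximate fold, however, exists.

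The eigenvalues $\lambda$ of $\mathbf A$ lie in $[0,\rho]$ by Eq.~(\ref{eq:rho}). Put $2\lambda/\rho-1=\cos\vartheta$ and
\begin{equation}
q=\frac{\sqrt{1+\rho}-1}{\sqrt{1+\rho}+1}<1.
\end{equation}
Then $1+\lambda=(\rho/4q)\,|1+qe^{i\vartheta}|^2$, which gives
\begin{align}
\frac{\lambda}{1+\lambda}&=1-\frac{1+2\sum_{k\ge1}(-q)^k\cos k\vartheta}{\sqrt{1+\rho}},\\
\ln(1+\lambda)&=\ln\frac{\rho}{4q}-2\sum_{k\ge1}\frac{(-q)^k}{k}\cos k\vartheta.
\end{align}
Truncating either series at $k=p$ gives a polynomial $\sum_{j\le p}c_j\lambda^j$ with error at most $2q^{p+1}/(1-q)$. The coefficients of the Chebyshev polynomial $T_k(2\lambda/\rho-1)$ in powers of $\lambda/\rho$ alternate in sign. Their moduli therefore sum to $T_k(3)\le6^k$, and both polynomials satisfy
\begin{equation}
\sum_{j=1}^p|c_j|\rho^j\le2\sum_{k=1}^p6^k\le3\cdot6^p.
\label{eq:coef}
\end{equation}

The terms with $j=0$ need only $\sum|\mathbf z|^2$ and the number of cells. For $j\ge1$,
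\begin{equation}
\mathbf z^\dagger\mathbf A^j\mathbf z=\sum_{a_0\dots a_j}\big[s^*_{a_0}s_{a_j}w_{a_0}\cdots w_{a_j}\big]\,S_{a_0a_1}\cdots S_{a_{j-1}a_j}.
\end{equation}
Similarly, $\mathrm{tr}\,\mathbf A^j$ is a sum of terms $[w_{a_1}\cdots w_{a_j}]\,S_{a_1a_2}\cdots S_{a_ja_1}$. The factors in square brackets are time-frequency maps that do not depend on the sky. We fold them with Eq.~(\ref{eq:fold}) on the grid of order $j$.

Each product of $j$ elements of $\mathbf S$ is a superposition of members of $\cK_j$ whose envelopes add up to $\bar H^j$. By Eq.~(\ref{eq:uniform}) its interpolation error is at most $\epsilon\bar H^j$. The resulting error in $\mathbf z^\dagger\mathbf A^j\mathbf z$ is at most
\begin{equation}
\epsilon\bar H^j\Big(\sum_aw_a\Big)^{j-1}\Big(\sum_aw_a|s_a|\Big)^2\le\epsilon\rho^j|\mathbf z|^2,
\end{equation}
and that in $\mathrm{tr}\,\mathbf A^j$ is at most $\epsilon\rho^j$. Adding the truncation error and using Eq.~(\ref{eq:coef}), the value $\widetilde\Lambda$ computed from the folded maps obeys
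\begin{equation}
|\widetilde\Lambda-\Lambda|\le\Big(\frac{2q^{p+1}}{1-q}+3\cdot6^p\epsilon\Big)Z,
\end{equation}
where $Z=\sum_{ft}(|\mathbf z|^2+D)$ does not depend on the sky.

Given a target $0<\epsilon_\Lambda<1$, let $p\ge1$ be the smallest integer with $4q^{p+1}Z\le(1-q)\epsilon_\Lambda$, and set $\epsilon=\epsilon_\Lambda/(6^{p+1}Z)$. Then {\em $|\widetilde\Lambda-\Lambda|\le\epsilon_\Lambda$ for every allowed sky.} For any prior on these skies, the posterior density changes by a factor between $e^{-2\epsilon_\Lambda}$ and $e^{2\epsilon_\Lambda}$.

It remains to count the folded data for fixed $\rho$, $D$, $B$ and $\kappa$. The weights commute, so there are only $O(j^{D-1})$ distinct maps of order $j$. Since $\ln(1/\epsilon)=O(p)$, Eqs.~(\ref{eq:M}) and (\ref{eq:n}) give $O(p^2(1+R)^2)$ nodes per map. With $p=O(1+\ln(Z/\epsilon_\Lambda))$, the total size is
\begin{equation}
O\big((1+R)^2\,[1+\ln(Z/\epsilon_\Lambda)]^{D+2}\big).
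\label{eq:strongsize}
\end{equation}
The mean of $Z$ is at most $2D+\rho$ times the number of cells. The size therefore {\em grows only as a power of the logarithm of the observation time}.

\section{Implementation and Results}
\label{results}

We now evaluate the fold of section~\ref{general} for the Hanford--Livingston baseline, for which $\tau_0\le10.02$~ms and $\tau_\perp\le8.90$~ms. All the numbers below follow from the formulae above. We have not processed data or timed any code.

As the reference we take the LVK configuration of Ref.~\cite{O3}. It uses the band $20$--$1726$~Hz, bins of $1/32$~Hz and half overlapping segments of $192$~s. The sidereal fold then has about $54\,592\times898=4.9\times10^7$ cells before frequency notches are applied. We count one complex and one real map for both methods.

Table~\ref{tab:grid} lists our grids for $B=3$ and $\epsilon=2^{-20}<10^{-6}$. They hold $136\,537$ real numbers, or $1.1$~MB in double precision. The sidereal fold holds $1.47\times10^8$ real numbers, or $1.2$~GB. The sum for one pixel of the dirty map is shorter by a factor of about $1600$, and that for one element of the Fisher matrix by about $640$.

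The gain does not depend on including the less sensitive high frequencies. If both analyses stop at $432$~Hz, the sizes are $3.6\times10^4$ and $3.6\times10^7$ real numbers.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{ccc}
$f_+$ (Hz) & Nodes for $\hat x$ ($j=1$) & Nodes for $\hat v$ ($j=2$)\\ \hline
1728 & $54\times265$ & $91\times483$\\
864 & $38\times161$ & $58\times273$\\
432 & $29\times109$ & $41\times169$\\
216 & $25\times83$ & $32\times117$\\
108 & $23\times69$ & $28\times91$\\
54 & $22\times63$ & $26\times77$\\
27 & $21\times59$ & $25\times71$\\ \hline
Total & $29\,876$ (complex) & $76\,785$ (real)
\end{tabular}
\end{ruledtabular}
\caption{\label{tab:grid}Grid sizes $(n+1)\times(2M+1)$ in each octave, from Eqs.~(\ref{eq:M}) and (\ref{eq:n}) with $\tau_0=10.02$~ms, $\tau_\perp=8.90$~ms, $B=3$ and $\epsilon=2^{-20}$.}
\end{table}

The smaller fold also carries a stronger guarantee. In the sidereal fold, a segment that is not aligned with the grid can be displaced by $48$~s. At $1726$~Hz this changes the phase of the kernel by up to $0.34$~rad. Misalignment was the source of the residuals of order $10^{-4}$ found in Ref.~\cite{Ain15}, where the segments were shorter. Eq.~(\ref{eq:fold}) uses the exact timestamps. Plain rebinning could not give a comparable guarantee at this size, because its worst case error is proportional to the bin widths.

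Folding is done once. The inner sum in Eq.~(\ref{eq:fold}) takes at most $54$ complex and $91$ real multiply-add operations per cell, and the outer sum about $10^5$ per segment. It can also be applied to an existing sidereal fold, in which case any earlier rounding is inherited. The number of operations is then about one per cent of the number of terms in a single directly summed map with the $12\,288$ pixels of Ref.~\cite{O3}.

The folded weights $\hat v_{lm}$ can be negative, so they should be used directly in Eq.~(\ref{eq:fGamma}) and not converted to noise spectra. For a given spectrum, Eq.~(\ref{eq:errors}) bounds the error of the Fisher operator on the sphere by $4\pi\epsilon\Gamma_0$. Eigenvalues kept in a deconvolution should lie well above this level. If they do not, $\epsilon$ can be reduced cheaply, since halving it adds one to $M$ and about $0.63$ to $n$.

For this baseline $R\approx109$ and $N_*\approx2600$, so the grid for $\hat x$ is about eleven times $N_*$. The excess comes from the rectangular grids and from the margins needed to reach $10^{-6}$ at moderate $R$. Statements (a) and (b) are asymptotic, and they do not say how much of it can be removed at this value of $R$.

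\section{Conclusions}
\label{concl}

We have shown that the sidereal day is far from the limit of data folding. The cross-spectra of a baseline lie on a cone, and at high frequency broadband radiometry needs one complex number for every $1/\pi$ square wavelengths of its area. This count is attained, and no accurate linear fold improves on it. A simple version of the fold already reduces the LIGO data used in broadband searches by a further factor of about a thousand.

The method has the following advantages.
\begin{enumerate}
\item Speed: the radiometer formulae are unchanged, while their sums become $640$ to $1600$ times shorter for the LIGO baseline.
\item Size: an observing run fits in about a megabyte per weak signal analysis of that baseline, and folds of different runs on the same grid simply add.
\item Accuracy: the error is bounded in advance for all timestamps and noise levels, and is not found by comparison with an unfolded analysis.
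\item Generality: the basis, polarisation and smooth spectrum can all be chosen after folding, which suits parameter estimation over many spectral models.
\item Strong signals: higher order folds reproduce the full Gaussian likelihood, which may be useful for more sensitive detectors.
\end{enumerate}

There are also limitations. The frequency fold does not preserve spectral lines. Narrowband searches can use only the sidereal step, which needs at most $265$ nodes per frequency for $\hat x$ in place of $898$. Masks must be applied before folding, or the masked cells must be subtracted afterwards. The errors are measured against the unfolded analysis with the kernel of Eq.~(\ref{eq:kernel}), so they do not include the approximations in that kernel. The strong signal fold assumes known noise levels, and its size grows quickly with $\rho$ and $D$. Finally, our lower bound concerns the cross-spectra. Whether the count $4N_*$ for the weights and the exponent in Eq.~(\ref{eq:strongsize}) are optimal is left open.

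\begin{thebibliography}{99}
\bibitem{AllenOttewill} B.~Allen and A.~C.~Ottewill, Phys. Rev. D {\bf 56}, 545 (1997).
\bibitem{Ballmer} S.~W.~Ballmer, Class. Quantum Grav. {\bf 23}, S179 (2006).
\bibitem{Mitra08} S.~Mitra {\it et al.}, Phys. Rev. D {\bf 77}, 042002 (2008).
\bibitem{Thrane09} E.~Thrane {\it et al.}, Phys. Rev. D {\bf 80}, 122002 (2009).
\bibitem{O3} LIGO Scientific, Virgo and KAGRA Collaborations, Phys. Rev. D {\bf 104}, 022005 (2021), arXiv:2103.08520.
\bibitem{O4} LIGO Scientific, Virgo and KAGRA Collaborations, arXiv:2510.17487; arXiv:2612.32267.
\bibitem{Ain15} A.~Ain, P.~Dalvi and S.~Mitra, Phys. Rev. D {\bf 92}, 022003 (2015), arXiv:1504.01714.
\bibitem{Thrane15} E.~Thrane, S.~Mitra, N.~Christensen, V.~Mandic and A.~Ain, arXiv:1504.02158.
\bibitem{Boybeyi} T.~Boybeyi and V.~Mandic, arXiv:2605.25772.
\bibitem{Ain18} A.~Ain, J.~Suresh and S.~Mitra, Phys. Rev. D {\bf 98}, 024001 (2018), arXiv:1803.08285.
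\bibitem{Suresh21} J.~Suresh, A.~Ain and S.~Mitra, arXiv:2011.05969.
\bibitem{Agarwal} D.~Agarwal, arXiv:2608.05200, Sec.~IV.
\bibitem{Matas} A.~Matas and J.~D.~Romano, arXiv:2012.00907.
\bibitem{Shaw} J.~R.~Shaw {\it et al.}, Astrophys. J. {\bf 781}, 57 (2014), arXiv:1302.0327.
\bibitem{Dutt} A.~Dutt and V.~Rokhlin, SIAM J. Sci. Comput. {\bf 14}, 1368 (1993).
\bibitem{Canizares} P.~Canizares, S.~E.~Field, J.~R.~Gair and M.~Tiglio, Phys. Rev. D {\bf 87}, 124005 (2013).
\bibitem{BMR} T.~Boybeyi, V.~Mandic and J.~Romano, arXiv:2610.38766.
\bibitem{Landau} H.~J.~Landau, Acta Math. {\bf 117}, 37 (1967).
\bibitem{Pizzo} A.~Pizzo, T.~L.~Marzetta and L.~Sanguinetti, arXiv:1911.07516.
\bibitem{Gustafsson} M.~Gustafsson, arXiv:2404.08976.
\bibitem{Huggins} J.~H.~Huggins, R.~P.~Adams and T.~Broderick, arXiv:1709.09216.
\bibitem{Trefethen} L.~N.~Trefethen, {\it Approximation Theory and Approximation Practice} (SIAM, 2013).
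\bibitem{Stein} E.~M.~Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII.
\bibitem{Cover} T.~M.~Cover and J.~A.~Thomas, {\it Elements of Information Theory}, 2nd ed. (Wiley, 2006), Chap.~10.
\end{thebibliography}

\end{document}
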